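\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\title{Frustration That No Summable Potential Can Remove}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.} We construct a nearest neighbor lattice gas on $\Z^2$ such that no equivalent translation-invariant absolutely summable potential is nonfrustrated, whatever its range and however many bodies its terms involve. In every equivalent nonfrustrated potential, the terms with more than $k$ bodies have weight at least $1/(80k)$ per site. This rate is optimal: every finite range potential on $\Z^2$ is equivalent to a nonfrustrated one for which that weight is $O(1/k)$.

\section{Introduction}

A Hamiltonian can be split into local terms in many ways. If in some splitting one configuration minimizes all the terms at once, the terms form a nonfrustrated potential, or m-potential \cite{hs}, and the ground states can be read off term by term. It is natural to guess that such a splitting always exists (see \cite[Appendix B]{efs}). Mi\c{e}kisz \cite{m93} showed that it need not exist with finite range. He built a nearest neighbor model on Robinson's tiles that has no equivalent finite range m-potential. Later he found models whose unique ground state is not the unique ground state of any finite range m-potential, equivalent or not \cite{m98}. Ronceray and Le Floch \cite{rl} measure the frustration that remains at each finite range, and the associated problem of marginals is studied in \cite{wn}.

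These obstructions all concern potentials of finite range. The usual setting of statistical mechanics is the much larger space of absolutely summable potentials, so one may hope to remove frustration by allowing weak interactions between distant sites. For free fermions, for instance, decaying tails do remove it \cite{spw}.

We show that for classical lattice gases this hope fails, already for nearest neighbor interactions in the plane. Our model has, for every $k$, an excited configuration with energy density $1/(80k)$ in which any $k$ sites, wherever they lie, look exactly as in some periodic ground state configuration. Only terms with more than $k$ bodies can account for this energy, and their total strength diverges like the harmonic series. We also show that frustration can always be removed by a potential which is just outside the absolutely summable class. In two dimensions the upper and lower bounds agree up to a constant factor.

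\section{Lattice Gas Models, Summability, and M-Potentials}

A configuration assigns one of finitely many particles to each site of $\Z^d$, $d\geq2$. A {\em potential} $\Psi$ is a family of real functions $\Psi_\Lambda$, indexed by the nonempty finite sets $\Lambda\subset\Z^d$, where $\Psi_\Lambda$ depends only on the particles in $\Lambda$. All our potentials are translation-invariant. Put
$$\|\Psi_\Lambda\|=\max\Psi_\Lambda-\min\Psi_\Lambda ,$$
and let $\delta_x(\Psi_\Lambda)$ be the largest change of $\Psi_\Lambda$ that can be caused by replacing the particle at $x$. The potential is {\em absolutely summable} if $\sum_{\Lambda\ni0}\|\Psi_\Lambda\|<\infty$. It is {\em variation-summable} \cite{bgmmt} if $\sum_{\Lambda\ni0}\delta_0(\Psi_\Lambda)<\infty$. The second condition is weaker than the first, and we assume it throughout.

If $X$ and $Y$ differ at finitely many sites, the relative Hamiltonian
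$$H^\Psi(Y,X)=\sum_\Lambda\big(\Psi_\Lambda(Y)-\Psi_\Lambda(X)\big)$$
then converges absolutely. As in \cite{m93}, two potentials are {\em equivalent} if their relative Hamiltonians coincide, and $X$ is a {\em ground state configuration} if $H^\Psi(Y,X)\geq0$ for all such $Y$. We call $\Psi$ an {\em m-potential} if a single configuration minimizes every $\Psi_\Lambda$. Subtracting constants, we always normalize an m-potential so that $\min\Psi_\Lambda=0$.

The weight per site of the terms with more than $k$ bodies is
$$T_\Psi(k)=\sum_{\Lambda\ni0,\ |\Lambda|>k}\frac{\|\Psi_\Lambda\|}{|\Lambda|}.$$
It is finite, because $\|\Psi_\Lambda\|\leq\sum_{x\in\Lambda}\delta_x(\Psi_\Lambda)$. Moreover,
\begin{equation}\label{sumT}
\sum_{k\geq0}T_\Psi(k)=\sum_{\Lambda\ni0}\|\Psi_\Lambda\| .
\end{equation}
For example, the triangular antiferromagnet is equivalent to an m-potential supported on triangles, for which $T_\Psi(3)=0$. The theorem of \cite{m93} says that in its model the diameters of the terms of an equivalent m-potential must be unbounded. It places no restriction on $T_\Psi$.

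We need two elementary facts about energies in boxes. Let $H^\Psi_V=\sum_{\Lambda\subset V}\Psi_\Lambda$, and let $Y_VX$ be the configuration equal to $Y$ in $V$ and to $X$ elsewhere. As the cube $V$ grows,
\begin{equation}\label{box}
H^\Psi(Y_VX,X)=H^\Psi_V(Y)-H^\Psi_V(X)+o(|V|),
\end{equation}
since the error is at most $\sum_{x\in V}\sum_{\Lambda\ni x,\,\Lambda\not\subset V}\delta_x(\Psi_\Lambda)$. If $Y$ is periodic with period cell $P$, and $\Psi$ has finite range or is a normalized m-potential, then the energy density is
\begin{equation}\label{dens}
e^\Psi(Y)=\lim_V\frac{H^\Psi_V(Y)}{|V|}=\frac1{|P|}\sum_{x\in P}\sum_{\Lambda\ni x}\frac{\Psi_\Lambda(Y)}{|\Lambda|}.
\end{equation}

\section{A Model Frustrated at Every Range}

Following Radin \cite{rad} and Mi\c{e}kisz \cite{m93}, we describe particles as unit square tiles centered at the sites of $\Z^2$, and we penalize neighbors that do not match. A tile has three markings.
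\begin{itemize}
\item A {\em color}, which is an element of $\Z/13\Z$.
\item One of six {\em shapes}, which gives a label to each side. A tile of shape $i\in\{1,2,3,4\}$ has the label $i$ on all sides. A tile of shape $1/2$ has the label $1$ on its north and west sides and the label $2$ on its south and east sides. The shape $3/4$ is defined in the same way, with $3$ and $4$ in place of $1$ and $2$.
\item {\em Arrows}. Each side is either empty or crossed by one perpendicular arrow. As many arrows point into the tile as out of it. No tile has both an arrow pointing west and an arrow pointing south.
\end{itemize}
There are $14$ arrow patterns, and so $1092$ particles.

Consider a bond whose second tile lies east or north of the first. We list the two labels on the common side in the same order as the tiles. The bond is {\em internal} if the colors are equal, the arrows on the common side agree, and either the labels are equal or the bond is horizontal with labels $(2,3)$. It is a {\em contact} in the following three cases.
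\begin{center}
\begin{tabular}{ccccc}
second tile & labels & second color & common side & types of\\
lies to the & & minus first & is empty in the & the two sides\\ \hline
east & $(4,1)$ & $1$ & second tile & $(0,3)$\\
north & $(3,2)$ & $4$ & first tile & $(1,4)$\\
north & $(1,4)$ & $3$ & first tile & $(2,5)$
\end{tabular}
\end{center}
All other bonds are {\em broken}. The last column assigns a {\em type} in $\Z/6\Z$ to each side that takes part in a contact. Sides of type $0$ are east sides, those of types $1$ and $2$ are north sides, those of type $3$ are west sides, and those of types $4$ and $5$ are south sides. Only the types $0$, $4$, and $5$ may carry arrows.

Across a side of type $j$ the color increases by $4^j$ modulo $13$. The powers of $4$ are $1,4,3,12,9,10$, and $4^j-1=3,2,11,8,9$ for $j=1,\dots,5$. Hence
\begin{equation}\label{hex}
4^i-4^j\ \mbox{ is a power of $4$ only if }\ i-j=\pm1 \pmod 6 .
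\end{equation}

The potential $\Phi$ of our model has nearest neighbor terms only. A broken bond has energy $440$. A vertical contact has energy $+1$ if the south side of its upper tile carries an arrow pointing north, and energy $-1$ if it carries an arrow pointing south. All remaining bonds have energy zero.

Let us describe the configurations that we will use. A {\em brick} of size $s$ is a rectangle of tiles of one color at the sites $(i,j)$, $1\leq i\leq2s$, $1\leq j\leq s$. For $i\leq s$ the shape is $1$, $1/2$, or $2$ according as $i<j$, $i=j$, or $i>j$. The eastern half repeats this pattern with $3$, $3/4$, and $4$. For $s=3$ the shapes are
$$\begin{array}{cccccc}
1&1&1/2&3&3&3/4\\
1&1/2&2&3&3/4&4\\
1/2&2&2&3/4&4&4
\end{array}$$
A {\em brick wall} consists of the translates of a brick by the vectors $u(2s,0)+v(s,s)$, $u,v\in\Z$, with colors $u+4v$. In the absence of arrows, all bonds within a brick are internal and all bonds between bricks are contacts, so every bond has energy zero.

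Arrows in a brick form strings, which may end on its south and east boundaries. A string from the south boundary to the east boundary costs energy $1$. A string in the opposite direction would have energy $-1$, but the next lemma rules it out. We say that $z$ is {\em southwest} of $y$ if both coordinates of $z$ are strictly smaller than those of $y$.

\begin{lemma}\label{walk}
Let $z_0,\dots,z_N$ be a nearest neighbor walk. Suppose that for $0<l<N$ the steps into and out of $z_l$ are arrows of the tile at $z_l$. Then $z_N$ is not southwest of $z_0$.
\end{lemma}
{\em Proof:} Suppose otherwise, and choose $i<j$ with $z_j$ southwest of $z_i$ and $j-i$ minimal. Between the times $i$ and $j$ there is a step $z_l\to z_{l+1}$ from the row of $z_i$ to the row below it. If $z_l$ lies strictly west of $z_i$, then $z_{l+1}$ is southwest of $z_i$, so $l+1=j$. If not, then $z_j$ is southwest of $z_l$, so $l=i$. This southward step is therefore the first or the last one of the segment. The same holds for a westward step out of the column of $z_i$.

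By symmetry we may assume that the westward step is first and the southward step is last. Then $z_j$ is one row below $z_i$ and strictly west of it. By minimality $z_j$ is not southwest of $z_{i+1}$, so it lies directly below $z_{i+1}$. Thus $z_{j-1}=z_{i+1}$, and the tile at this site has arrows pointing both west and south. There is no such tile. $\Box$

\medskip
Broken bonds can distort bricks so that strings of negative energy do appear. The main work is to show that this never pays. For a finite set $V$, let $|\partial V|$ be the number of bonds between $V$ and its complement.

\begin{proposition}\label{pos}
For every finite $V\subset\Z^2$ and every configuration $X$,
$$H^\Phi_V(X)\geq-220\,|\partial V| .$$
\end{proposition}
{\em Proof:} We consider only tiles and bonds in $V$. A side of a tile is {\em bad} if it belongs to a broken bond or faces the complement of $V$. If there are $B$ broken bonds, the number of bad sides is $\beta=2B+|\partial V|$. A {\em domain} is a maximal nearest neighbor connected set of tiles of one color. For a domain $D$, let $\beta(D)$ and $w_j(D)$ be the numbers of bad sides and of sides of type $j$ among its tiles. Put $w(D)=\max_jw_j(D)$.

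{\em Step 1. The six types are nearly equally frequent.} Let $p$ and $q$ be the numbers of tiles of shapes $1/2$ and $3/4$ in $D$, and let $m$ be the number of its internal bonds with labels $(2,3)$. In $D$, the west sides with label $1$ outnumber the east sides with label $1$ by exactly $p$. Internal bonds contribute equally to these two counts, and each remaining side is bad or of type $3$. Hence $|w_3-p|$ is at most the number of bad east or west sides with label $1$. The same count for the other labels and directions bounds
$$|w_2-p|,\quad|w_4-p|,\quad|m-p|,\quad|m-q|,\quad|w_1-q|,\quad|w_5-q|,\quad|w_0-q| .$$
Each bound is the number of bad sides with one given label and one given direction, and these eight classes of sides are disjoint. Therefore
\begin{equation}\label{bal}
w_j(D)\geq w(D)-\beta(D)\qquad\mbox{for all }j .
\end{equation}

{\em Step 2. Euler's formula.} Let $w(D,D')$ be the number of contacts between the domains $D$ and $D'$. Seen from $D$ they all have the same type, since the type is determined by the two colors. Thus $w(D,D')\leq\min(w(D),w(D'))$. For $t=1,2,\dots$, let $G_t$ be the graph whose vertices are the domains with $w(D)\geq t$ and whose edges are the pairs with $w(D,D')\geq t$. It is simple, and it is planar because it is a minor of the square lattice. Let it have $v_t$ vertices and $e_t$ edges. By (\ref{bal}),
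$$\sum_te_t=\frac12\sum_D\sum_jw_j(D)\geq3\sum_Dw(D)-3\beta=3\sum_tv_t-3\beta .$$

Call a vertex of $G_t$ {\em regular} if some cycle of $G_t$ consists entirely of its neighbors. At most $4(3v_t-e_t)$ vertices are not regular. This is trivial if $v_t\leq3$. Otherwise, complete $G_t$ to a triangulation of the sphere by adding $3v_t-6-e_t$ edges. The two triangles at an added edge have four vertices in total, and a vertex that lies on no such triangle is regular in $G_t$.

Let $r(D)$ be the number of $t\in\{1,\dots,w(D)\}$ for which $D$ is not regular in $G_t$. We have shown that
\begin{equation}\label{irr}
\sum_Dr(D)\leq12\beta .
\end{equation}

{\em Step 3. Strings.} In each tile, pair the incoming arrows with the outgoing ones in any way, and join arrows across internal bonds. This splits the arrows into directed paths, called {\em strings}, each lying in one domain. A string is either closed or begins and ends at sides that are bad or of type $0$, $4$, or $5$. The total energy of the contacts is the number of strings that begin at a side of type $4$ or $5$, minus the number that end at such a side.

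Call a string {\em negative} if it begins at a side of type $0$ and ends at a side of type $4$ or $5$. Let $\nu(D)$ be the number of negative strings in $D$. At most $\beta$ strings begin at bad sides, so
\begin{equation}\label{en}
H^\Phi_V(X)\geq440B-\beta-\sum_D\nu(D).
\end{equation}
We will show that
\begin{equation}\label{neg}
\nu(D)\leq18\,r(D)+3\beta(D).
\end{equation}
Then (\ref{irr}) and (\ref{en}) give $H^\Phi_V(X)\geq440B-220\beta=-220|\partial V|$, as required.

{\em Step 4. Proof of} (\ref{neg}). Write $w=w(D)$ and note that $\nu(D)\leq w$. If $D$ is not regular for any $t\in(w/2,w]$, then $w\leq2r(D)$ and we are done. Otherwise let $t>w/2$ be the largest value for which $D$ is regular, so that $w-t\leq r(D)$.

Since $2t>w$, the domain $D$ has at most one neighbor of each type in $G_t$. By (\ref{hex}), two of its neighbors can be adjacent only if their types are consecutive. A cycle of neighbors must therefore consist of six domains $D_0,\dots,D_5$, where $D_j$ has type $j$ and is adjacent to $D_{j+1}$.

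Call a side on the boundary of $D$ {\em main} if it belongs to a contact with one of the $D_j$, and {\em exceptional} otherwise. There are at least $t$ main sides of each type. The number $\xi$ of exceptional sides satisfies
$$\xi\leq6(w-t)+\beta(D)\leq6r(D)+\beta(D).$$
It is thus enough to prove that $\nu(D)\leq3\xi$. If $\xi\geq t$, this follows from $\nu(D)\leq w<2t$. We assume from now on that $\xi<t$.

Shrink the union of the tiles of $D$ slightly, to separate tiles that meet only at a corner. We obtain a connected region bounded by disjoint simple closed curves. On the sphere, each component of its complement is a disk bounded by one of these curves. The set $D_0\cup\dots\cup D_5$ is connected, so all main sides lie on a single curve $\gamma$. We traverse $\gamma$ with $D$ on the left. Then east sides are traversed northward, north sides westward, west sides southward, and south sides eastward.

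Disjoint paths in a disk cannot join interlacing pairs of boundary points. Apply this to $D_j$ and the connected union of the other five domains. It shows that the main sides of type $j$ form one block among the main sides along $\gamma$. Apply it again to $D_j\cup D_{j+1}$ and the union of the other four. It shows that the blocks $j$ and $j+1$ are adjacent. The cyclic order of the blocks is therefore $0,1,\dots,5$ or the reverse.

The reverse order is impossible. In that order, the arc of $\gamma$ from any main side of type $3$ to any main side of type $0$ makes at least $2t$ steps west and at most $\xi$ steps east. So every main side of type $0$ lies strictly west of every main side of type $3$. Each main side of type $0$ is the east end of a maximal horizontal run of tiles of $D$, and the west end of that run must then be exceptional. This gives $\xi\geq t$, contrary to our assumption.

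Thus the blocks $4,5,0$ follow one another in this order. Consider a negative string that begins at a main side, the east side of the tile $y$, and ends at a main side, the south side of the tile $z$. Let $\alpha$ be the number of main sides in the blocks $4$ and $5$ that come after the south side of $z$. Let $\alpha'$ be the number of main sides in the block $0$ that come before the east side of $y$. Following $\gamma$ from one side to the other, we find that each coordinate of $y-z-(\alpha,\alpha')$ is at most $\xi$ in absolute value.

The string is a walk from $y+(1,0)$ to $z-(0,1)$. If $\alpha\geq\xi$ and $\alpha'\geq\xi$, its end is southwest of its beginning, which contradicts Lemma \ref{walk}. Hence every negative string uses an exceptional side, or one of the last $\xi$ main sides of the blocks $4$ and $5$, or one of the first $\xi$ main sides of the block $0$. A side is used by at most one string, so $\nu(D)\leq3\xi$. $\Box$

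\medskip
It follows that the minimal energy density is zero. Every periodic configuration with $e^\Phi=0$ is a ground state configuration, because an improving local change could be repeated periodically and would make the density negative. We now show that strings of positive energy cannot be detected on a small number of sites.

\begin{proposition}\label{hide}
For every $k\geq1$ there is a periodic configuration $X^{(k)}$ with $e^\Phi(X^{(k)})=1/(80k)$ and with the following property. For every $\Lambda\subset\Z^2$ with $|\Lambda|\leq k$, some periodic configuration $Y$ with $e^\Phi(Y)=0$ agrees with $X^{(k)}$ on $\Lambda$.
\end{proposition}
{\em Proof:} Put $n=10k$ and take a brick wall with $s=2n$. In each brick we draw $n$ strings, numbered $j=n+1,\dots,2n$. The string $j$ enters from the south in column $j$, goes north to the site $(j,j)$, turns east, and leaves the brick along row $j$. All arrows point north or east, so the tiles are allowed, including those at which two strings cross. No bond is broken. Each brick has area $8n^2$ and energy $n$. This is $X^{(k)}$.

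Fix $\Lambda$. Arrows need not match across contacts, so we may change the strings in each brick separately. We will bring the energy of a brick to zero without changing its tiles in $\Lambda$. Only the sites of $\Lambda$ in this brick are considered below. Call a row or a column {\em free} if it contains none of them. For an interval $I$ of integers, let $\mu(I)$ be the number of these sites in the columns $I$.

First we find a column $c$ with $2n+4k<c\leq4n-4k$ such that
\begin{equation}\label{max}
\mu([c-\rho,c+\rho])\leq\rho/2\qquad\mbox{for all integers }\rho\geq1 .
\end{equation}
We use the covering argument of the Hardy--Littlewood maximal inequality. If there were no such column, each of the $12k$ candidates would lie in an interval $I$ with $|I|=2\rho+1\leq3\rho<6\mu(I)$. A minimal family of these intervals covering the candidates covers no integer more than twice. For such a family, $12k\leq\sum|I|<6\sum\mu(I)\leq12k$, which is absurd.

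By (\ref{max}), the column $c$ is free, and the $m$th free column on either side of $c$ is within distance $2m$ of it.

Erase all strings that avoid $\Lambda$. At most $2k$ strings remain. Order them by the distance from $c$ to the nearest site of $\Lambda$ that lies in their row and east of $c$, putting last those without such a site. If this distance is $\rho<\infty$ for the $m$th string, then (\ref{max}) gives $\rho\geq2m$. Assign to the $m$th string the $m$th free column east of $c$. Do the same on the west side, with the corresponding order. In this way each remaining string $j$ receives two free columns of its own,
$$2n<c^-_j<c<c^+_j\leq4n,$$
and row $j$ has no site of $\Lambda$ between them. Give it also a free row $y_j\leq n$ of its own. This is possible because at least $9k$ of the first $n$ rows are free.

Now replace the string $j$ by two strings. The first follows the old one up to $(c^-_j,j)$, then goes south and leaves the brick. The second enters the brick from the east in row $y_j$, goes west to $(c^+_j,y_j)$, goes north to $(c^+_j,j)$, and from there follows the old string.

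The new pieces run along distinct free rows and columns that carried no parallel arrows. So they use no side twice, and they avoid $\Lambda$. The erased pieces avoid $\Lambda$ too. Arrows pointing south occur only west of column $c$, and arrows pointing west occur only east of it. Hence all tiles are allowed and no bond is broken. The first of the two strings has energy $1-1=0$, and the second does not meet the south boundary. The brick now has energy zero.

Do this in every brick that meets $\Lambda$, repeat these bricks with a sufficiently large period of the wall, and leave all other bricks without arrows. The result is the required $Y$. $\Box$

\medskip
A nonnegative $k$-body term that vanishes on the periodic ground state configurations must vanish on $X^{(k)}$ as well. This is the certificate argument familiar from the study of nonnegative sums of juntas in complexity theory (see \cite{glmwz} for that notion). It leads to our main result.

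\begin{theorem}\label{main}
Every m-potential $\Psi$ equivalent to $\Phi$ satisfies
$$T_\Psi(k)\geq\frac1{80k}\qquad\mbox{for all }k\geq1 .$$
In particular, $\Phi$ is not equivalent to any translation-invariant absolutely summable m-potential.
\end{theorem}
{\em Proof:} We have $\Psi_\Lambda\geq0$, and there is a configuration $X_0$ on which every $\Psi_\Lambda$ vanishes. Apply (\ref{box}) to both potentials. By equivalence, for every $Y$,
$$0\leq H^\Psi_V(Y)=H^\Phi_V(Y)-H^\Phi_V(X_0)+o(|V|).$$
Choosing a periodic $Y$ with $e^\Phi(Y)=0$, we get $H^\Phi_V(X_0)\leq o(|V|)$. Proposition \ref{pos} gives the opposite bound, so $H^\Phi_V(X_0)=o(|V|)$. Hence $e^\Psi(Y)=e^\Phi(Y)$ for all periodic $Y$.

By (\ref{dens}), every $\Psi_\Lambda$ vanishes on every periodic $Y$ with $e^\Phi(Y)=0$. Proposition \ref{hide} then shows that $\Psi_\Lambda(X^{(k)})=0$ whenever $|\Lambda|\leq k$. Using (\ref{dens}) once more,
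$$\frac1{80k}=e^\Phi(X^{(k)})=e^\Psi(X^{(k)})\leq T_\Psi(k).$$
The last assertion follows from (\ref{sumT}). $\Box$

\medskip
As in \cite{m98}, one may give up equivalence and ask only for the same ground states. Even then, infinite range does not help if the number of bodies is bounded.

\begin{corollary}
No m-potential whose terms involve a bounded number of sites, at arbitrary distances, has the same ground state configurations as $\Phi$.
\end{corollary}
{\em Proof:} Suppose that $\Psi$ is such a potential, with at most $k$ sites in each term, and that all its terms vanish on $X_0$. A periodic $Y$ with $e^\Phi(Y)=0$ is a ground state configuration of $\Phi$, and hence of $\Psi$. Inserting $X_0$ into $Y$ in a large cube and using (\ref{box}), we get $e^\Psi(Y)=0$. As above, all terms of $\Psi$ then vanish on $X^{(k)}$, which is therefore a ground state configuration of $\Psi$. But erasing the strings in one brick of $X^{(k)}$ lowers its energy for $\Phi$. $\Box$

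\begin{corollary}\label{ising}
In every dimension $d\geq2$ there is a nearest neighbor lattice gas, and also a finite range model of spins $\pm1$, such that every equivalent m-potential satisfies $T_\Psi(k)\geq1/(2000k)$ for all $k\geq1$. Neither model has an equivalent absolutely summable m-potential.
\end{corollary}
{\em Proof:} The proof of Theorem \ref{main} uses only the bound $H^\Phi_V\geq-o(|V|)$ for cubes and the conclusion of Proposition \ref{hide}. Both carry over to a stack of noninteracting planes. It remains to construct the spin model for $d=2$.

Encode the $1092<2^{11}$ tiles by distinct horizontal words of length $25$ of the form
$$(+,+,-,\sigma_1,-,\sigma_2,-,\dots,\sigma_{11},-).$$
For each occurrence of a code word at a position $x$, inspect the four positions $x\pm(25,0)$ and $x\pm(0,1)$. For each of them, add half of the energy of the corresponding bond of $\Phi$ if a code word occurs there, and add $220$ if not. This defines a translation-invariant finite range potential.

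The occurrences in a square $V$ that lie in one coset of $25\Z\times\Z$ form a configuration of tiles on a finite set. Applying Proposition \ref{pos} to each coset, we see that the energy in $V$ is at least $-O(|\partial V|)$. In an encoded configuration, two horizontally adjacent plus spins occur only at the start of a word, so there are no unintended occurrences. Encoding therefore divides energy densities by $25$. Since $k$ spins meet at most $k$ words, Proposition \ref{hide} holds with $1/(2000k)$ in place of $1/(80k)$. $\Box$

\section{M-Potentials with Slowly Decaying Terms}

We now show that equivalent m-potentials always exist in the variation-summable class, and that the order $1/k$ in Theorem \ref{main} cannot be improved by any planar model. Minimizing the energy in a box of side $L$ is the classical way to bound the ground state energy density from below \cite{and}, with an error of order $1/L$ (see, e.g., \cite{eis}). We turn these approximations into an exact identity by telescoping over all dyadic scales.

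\begin{theorem}\label{upper}
Every finite range potential $\Phi$ on $\Z^d$, $d\geq2$, is equivalent to a translation-invariant variation-summable m-potential $\Psi$ with
$$T_\Psi(k)\leq Ck^{-1/(d-1)}\qquad\mbox{for all }k\geq1,$$
where $C$ depends only on $\Phi$. Every ground state configuration of $\Phi$ minimizes all the terms of $\Psi$.
\end{theorem}
{\em Proof:} We use the maximum norm for distances, and $C$ denotes various constants depending on $\Phi$. Let $R\geq1$ bound the diameters of the terms of $\Phi$. For a cube $Q$, let $U_Q$ be the sum of those $\Phi_\Lambda$ for which the lexicographically first site of $\Lambda$ lies in $Q$. Let $Q^+$ be the set of sites within distance $R$ of $Q$, and let $Q^-$ be the set of sites at distance greater than $R$ from the complement of $Q$. Then $U_Q$ depends only on the particles in $Q^+$, and a change in $Q^-$ affects only terms of $\Phi$ that belong to $U_Q$. Put
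$$M_Q(X)=\min\{U_Q(Y):\ Y=X\mbox{ outside }Q^-\}.$$
This function depends only on the shell $Q^+\setminus Q^-$. A change at one site changes $U_Q$, and hence $M_Q$, by at most $C$.

Divide a cube $Q$ of side $2^n$, $n\geq1$, into $2^d$ cubes $Q_i$ of side $2^{n-1}$, and put
$$F_Q=\sum_iM_{Q_i}-M_Q .$$
We have $Q_i^-\subset Q^-$, and $Q_i^-$ is disjoint from $Q_j^+$ for $j\neq i$. The minimizations defining the $M_{Q_i}$ can thus be carried out simultaneously, and they produce a competitor for $M_Q$. Since $U_Q=\sum_iU_{Q_i}$, it follows that $F_Q\geq0$.

If $X$ is a ground state configuration, then $M_Q(X)=U_Q(X)$ for every cube, and so $F_Q(X)=0$. Such configurations exist: any limit point of minimizers in growing cubes is one.

The function $F_Q$ depends only on the set $S_Q=Q^+\setminus\bigcup_iQ_i^-$, which determines $Q$. We have
$$|S_Q|\leq C2^{n(d-1)},\qquad\delta_x(F_Q)\leq C,\qquad\|F_Q\|\leq C2^{n(d-1)} .$$
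Define $\Psi_{S_Q}=2^{-nd}F_Q$ for all $n\geq1$ and all cubes of side $2^n$, in every position. Let all other terms be zero. Exactly $|S_Q|$ translates of $S_Q$ contain the origin, so
$$\sum_{\Lambda\ni0}\delta_0(\Psi_\Lambda)\leq C\sum_{n\geq1}2^{-n}<\infty .$$
Thus $\Psi$ is a variation-summable m-potential. The cubes of side $2^n$ contribute at most $C2^{-n}$ to $T_\Psi(k)$, and they contribute only if $C2^{n(d-1)}>k$. This gives the stated bound.

It remains to check equivalence. For $X$ and $Y$ differing at $N<\infty$ sites, put
$$A_n=2^{-nd}\sum_{Q\ {\rm of\ side}\ 2^n}\big(M_Q(Y)-M_Q(X)\big).$$
If $Q$ is a single site, then $Q^-$ is empty, so $A_0=H^\Phi(Y,X)$. Each cube of side $2^{n-1}$ is one of the $Q_i$ for exactly $2^d$ cubes of side $2^n$. The cubes of side $2^n$ therefore contribute $A_{n-1}-A_n$ to $H^\Psi(Y,X)$. Finally, a site lies in at most $C2^{n(d-1)}$ of their shells, so $|A_n|\leq CN2^{-n}\to0$. Hence $H^\Psi(Y,X)=A_0=H^\Phi(Y,X)$. $\Box$

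\section{Conclusions}

The frustration found in \cite{m93} cannot be removed by a potential of finite range. We have shown that a nearest neighbor model in the same dimension can remain frustrated in the whole space of translation-invariant absolutely summable potentials, and that the same is true of a finite range model of Ising spins. The obstruction lies in the number of sites that must be inspected to recognize an excitation. In the plane it is as strong as it can be: the weight $O(1/k)$ for terms with more than $k$ bodies can always be achieved, and in our model nothing of smaller order can.

Our mechanism does not use nonperiodicity. Unlike the models of \cite{m93,m98}, ours has many periodic ground state configurations, and the proof of Theorem \ref{main} relies on their abundance. We do not know whether the theorem can hold for a model with a unique ground state measure. For $d\geq3$, Corollary \ref{ising} excludes absolute summability, but the worst possible decay of $T_\Psi(k)$ is only located between $1/k$ and $k^{-1/(d-1)}$.

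\end{document}
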